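# Weight Distributions of Codes Defined by the Exponents $p^k+1,\ p^{3k}+1,\ \dots,\ p^{(2t-1)k}+1$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $p$ be any prime, let $n,k,t$ be any positive integers, and let $\beta$ have order $e(p^n-1)$, where $e$ divides $\gcd(p^k+1,p^n-1)$. We give a closed formula for the weight enumerator of the $p$-ary cyclic code with nonzeros $\beta^{-1}$ and $\beta^{-(p^{(2j-1)k}+1)}$, $1\le j\le t$. We do the same for subcodes with coefficients in a subfield, and for the primitive cyclic code with exponents $(p^{(2j-1)k}+1)/(p^k+1)$. In particular, we obtain the Walsh spectrum of the Kasami–Welch exponent $p^{2k}-p^k+1$ whenever $n/\gcd(n,k)$ is even.

## 1 Introduction

Quadratic functions over finite fields are a main source of cyclic codes and sequences whose weights and correlations can be found exactly [6, 7, 14].

Let $p$ be a prime and let $n,k,t$ be positive integers. Put $K=\mathbb F_{p^n}$ and
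$$d=\gcd(n,k),\quad q=p^d,\quad s=n/d,\quad m=\lfloor s/2\rfloor,\quad g=\gcd(p^k+1,p^n-1).$$
It is well known that $g=q+1$ for even $s$ and $g=\gcd(2,p-1)$ for odd $s$. Write $\mathrm{Tr}_i^j$ for the trace from $\mathbb F_{p^j}$ to $\mathbb F_{p^i}$. For $\mathbf a=(a_1,\dots,a_t)$ let
$$f_{\mathbf a}(x)=\sum_{j=1}^t a_jx^{u_j},\qquad u_j=\frac{p^{(2j-1)k}+1}{p^k+1}=\sum_{l=0}^{2j-2}(-p^k)^l,$$
so that $f_{\mathbf a}(x^{p^k+1})=\sum_j a_jx^{p^{(2j-1)k}+1}$.

For a divisor $e$ of $g$ and an element $\beta$ of order $e(p^n-1)$, consider the cyclic code
$$\mathcal C_{t,e}=\Big\{\big(\mathrm{Tr}_1^{ne}(\epsilon x)+\mathrm{Tr}_1^n f_{\mathbf a}(x^{p^k+1})\big)_{x\in\langle\beta\rangle}\ \Big|\ \epsilon\in\mathbb F_{p^{ne}},\ \mathbf a\in K^t\Big\}.$$
Up to conjugacy, its nonzeros are $\beta^{-1}$ and the $\beta^{-(p^{(2j-1)k}+1)}$. We also consider
$$\mathcal D_t=\Big\{\big(\mathrm{Tr}_1^nf_{\mathbf a}(x)\big)_{x\in K^*}\ \Big|\ \mathbf a\in K^t\Big\},$$
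$$\mathcal E_{t,r}=\Big\{\big(\mathrm{Tr}_1^{nr}(\epsilon x+f_{\mathbf a}(x^{p^k+1}))\big)_{x\in\mathbb F_{p^{nr}}^*}\ \Big|\ \epsilon\in\mathbb F_{p^{nr}},\ \mathbf a\in K^t\Big\}.$$
The first is cyclic and the second is quasi-cyclic. We always take $r$ *admissible*, meaning that $\gcd(r,pk/d)=1$ and that $r$ is odd if $s$ is odd.

Zeng, Hu, Jiang, Yue and Cao [18] found the weight distribution of $\mathcal C_{2,1}=\mathcal E_{2,1}$ for odd $p$ and odd $s$. The other cases of that code were treated in [10, 11, 19]. For arbitrary $t$, the distribution of $\mathcal C_{t,1}$ can be derived from Schmidt's theory of quadratic and Hermitian forms [14, 15, 16], and binary cases go back to Kasami [7]. We therefore regard the case $e=r=1$ as known. Quadratic functions with prime field coefficients and unrestricted exponents were counted in [1].

The code $\mathcal D_2$ belongs to the Kasami–Welch exponent $u_2=p^{2k}-p^k+1$, whose spectrum is classical and three-valued for odd $s$ (see [6]). For even $s$, the exact results known to us concern the Niho case $s=2$ [17] and, for $t=2$, the cases $n=4k$ [5] and $q=2$ [4]. Katz and Tiep [8] relate sums of this kind to Weil characters of unitary groups, which leads to limiting frequencies as $n\to\infty$.

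This paper gives the exact weight distributions of $\mathcal C_{t,e}$, $\mathcal D_t$ and $\mathcal E_{t,r}$ for all $p,n,k,t,e$ and all admissible $r$. To our knowledge, the results for $e>1$, for $r>1$, and for $\mathcal D_t$ with even $s$ are new apart from the special cases above. Those for $r>1$ are new even under the hypotheses of [18].

In these cases the weight of a codeword depends on several quadratic forms with a common coefficient vector, so the rank distribution of one form does not determine it. Our main step is to find the *joint* rank distribution. Combining a rank bound with a design property is the method of Delsarte and Goethals [3] and Schmidt [14, 15, 16]. We apply it to all components of a Galois-invariant form at once.

Section 2 collects known facts. Section 3 derives the joint rank distribution, and Section 4 applies it to the three codes.

## 2 Preliminaries

Let $\Omega$ be a quadratic form on an $\mathbb F_q$-space $U$, with polar form $B(x,y)=\Omega(x+y)-\Omega(x)-\Omega(y)$. We write $\operatorname{rad}\Omega$ for the radical of $B$. The rank of $\Omega$ is the codimension of $\{y\in\operatorname{rad}\Omega:\Omega(y)=0\}$. This subspace is a hyperplane of $\operatorname{rad}\Omega$ if $p=2$ and the rank is odd, and it equals $\operatorname{rad}\Omega$ otherwise.

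Let $\zeta_p=\exp(2\pi\sqrt{-1}/p)$, $\psi(y)=\zeta_p^{\mathrm{Tr}_1^d(y)}$ and $G(\Omega)=\sum_{x\in U}\psi(\Omega(x))$. Fix a generator $\lambda$ of $\mathbb F_q^*$. If $\Omega$ has rank $\rho$, the classification of quadratic forms [9, Chapter 6] gives
$$G(\Omega)=G(\lambda\Omega)=\varepsilon|U|q^{-\rho/2}\ \ (\rho\text{ even}),\qquad G(\Omega)+G(\lambda\Omega)=0\ \ (\rho\text{ odd}).\tag{1}$$
The sign $\varepsilon=\pm1$ is the *type* of a form of even rank.

For real $b$ with $|b|>1$ and $0\le i\le M$, put
$${i\brack j}_b=\prod_{l=0}^{j-1}\frac{b^i-b^l}{b^j-b^l},\qquad P_i^M(b;z)={M\brack i}_b\,z^i\prod_{l=0}^{M-i-1}(1-b^lz).$$
Then
$$\sum_{i=0}^M{i\brack j}_bP_i^M(b;z)={M\brack j}_bz^j.\tag{2}$$
For $j=0$ this is the classical expansion $x^M=\sum_v{M\brack v}_b\prod_{l<v}(x-b^l)$ at $x=1/z$. The general case follows from ${M\brack i}{i\brack j}={M\brack j}{M-j\brack i-j}$. We write $[z^l]$ for the coefficient of $z^l$ in a power series.

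The first lemma restates classical counts in this notation.

**Lemma 1 (see the Appendix of [15] for (ii) and Proposition 2.4 of [16] for (iii)):**

(i) The proportion of $M\times M$ matrices over $\mathbb F_b$ with corank $i$ is $P_i^M(b;b^{-M})$.

(ii) If $-b$ is a prime power, the proportion of Hermitian $M\times M$ matrices over $\mathbb F_{b^2}$ with corank $i$ is $P_i^M(b;-b^{-M})$.

(iii) Let $s=2m+1$. The proportion of quadratic forms on $\mathbb F_q^s$ with rank $s-2i$ is
$$(1-q^{-s})q^{-2i}P_i^m(q^2;q^{2-s}).$$
The proportion with rank $s-1-2i$ and type $\varepsilon$ is
$$\tfrac12\big(q^{2(m-i)}+\varepsilon q^{m-i}\big)q^{-s}P_i^m(q^2;q^{-s}).$$

**Lemma 2 (Lemma 3.51 of [9]):** Let $\tau(x)=x^{p^l}$ act on a finite field $V$ with fixed field $F$. If $w_1,\dots,w_v\in V$ are linearly independent over $F$, then $(\tau^{i-1}w_j)_{1\le i,j\le v}$ is nonsingular.

The cited lemma applies because $V$ and $\mathbb F_{p^l}$ are linearly disjoint over $F$.

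Now suppose that $|U|=p^\mu$, and let
$$W_\Omega=\sum_L Y^{\mathrm{wt}(\mathrm{Tr}_1^d\Omega+L)},$$
where $L$ ranges over the $\mathbb F_p$-linear functionals on $U$ and wt counts nonzero values. Given $\rho$, put $v=\lfloor\rho d/2\rfloor$ for odd $p$ and $v=d\lfloor\rho/2\rfloor$ for $p=2$. Let $w=(p-1)p^{\mu-1}$ and $\delta=p^{\mu-v-1}$. If $p\rho d$ is even, define
$$\begin{aligned}W_\mu(\rho,\varepsilon)={}&(p^\mu-p^{2v})Y^w+\big(p^{2v-1}+\varepsilon(p-1)p^{v-1}\big)Y^{w-\varepsilon(p-1)\delta}\\&+(p-1)\big(p^{2v-1}-\varepsilon p^{v-1}\big)Y^{w+\varepsilon\delta}.\end{aligned}$$
If $p\rho d$ is odd, define
$$W_\mu(\rho,\varepsilon)=(p^\mu-p^{2v+1}+p^{2v})Y^w+\tfrac{p-1}2\big((p^{2v}+p^v)Y^{w-\delta}+(p^{2v}-p^v)Y^{w+\delta}\big).$$

**Lemma 3 (compare Section 4 of [18]):** If $\Omega$ has even rank $\rho$ and type $\varepsilon$, then $W_\Omega=W_{\lambda\Omega}=W_\mu(\rho,\varepsilon)$. If $\rho$ is odd, then $W_\Omega$ and $W_{\lambda\Omega}$ are $W_\mu(\rho,1)$ and $W_\mu(\rho,-1)$ in some order.

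**Proof:** If $p=2$ and $\rho$ is odd, then $\Omega$ is equivalent to $x_1x_2+\dots+x_{\rho-2}x_{\rho-1}+x_\rho^2$. The last term has linear trace and may be dropped. Since $W_\mu(\rho,\varepsilon)$ does not depend on $\varepsilon$ for $p=2$, this case reduces to even rank.

In all other cases $\Omega_1=\mathrm{Tr}_1^d\Omega$ has rank $\rho d$ and vanishes on its radical. If $\rho d$ is even, its type is the sign of $G(\Omega)$. When $L$ is nonzero on the radical, $\Omega_1+L$ is balanced. Otherwise $\Omega_1(x)+L(x)=\Omega_1(x+y)-\Omega_1(y)$ for a vector $y$ that is unique modulo the radical.

It remains to count solutions modulo the radical [9, Theorems 6.26, 6.27, 6.32]. In rank $2v$, the form takes the value $0$ exactly $p^{2v-1}+\varepsilon(p-1)p^{v-1}$ times and each other value $p^{2v-1}-\varepsilon p^{v-1}$ times. In rank $2v+1$, it takes $0$ exactly $p^{2v}$ times, half of the other values $p^{2v}+p^v$ times, and the rest $p^{2v}-p^v$ times. Together with (1), this gives the lemma. ∎

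## 3 Joint rank distribution of a family of quadratic forms

Fix an admissible $r$. Put $V=\mathbb F_{p^{nr}}$, $\sigma(x)=x^{p^k}$ and $T(x)=x^{p^n}$. The forms of this section are
$$\Omega_{\mathbf a}(x)=\mathrm{Tr}_d^{nr}\Big(\sum_{j=1}^ta_j\,x\,\sigma^{2j-1}(x)\Big),\qquad x\in V.$$
To treat both parities together, set
$$(F,M,c)=\begin{cases}(\mathbb F_{q^2},\ m,\ -(-q)^m),&s\text{ even},\\ (\mathbb F_q,\ s,\ q^s),&s\text{ odd},\end{cases}$$
and
$$\Gamma(z)=\frac{c-1}{(1-z)(1-cz)}=\sum_{l\ge0}(c^{l+1}-1)z^l.$$
Then $[K:F]=M$. By admissibility, $F$ is the fixed field of $\sigma^2$ on $V$. Every odd power of $\sigma$ acts on $F$ as $\xi\mapsto\xi^q$.

An *$F$-form* on an $F$-space is a function $x\mapsto\mathrm{Tr}_{F/\mathbb F_q}A(x,x)$, where $A$ is biadditive, $F$-valued, and satisfies $A(\xi x,\xi'y)=\xi\xi'^qA(x,y)$. These are all the quadratic forms if $s$ is odd, and those coming from Hermitian forms if $s$ is even.

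Let $\mathcal F$ be the $\mathbb F_q$-space of $T$-invariant $F$-forms on $V$. Each $\Omega_{\mathbf a}$ with $\mathbf a\in V^t$ is an $F$-form, and $\Omega_{\mathbf a}\circ T^{-1}=\Omega_{T\mathbf a}$. Hence $\Omega_{\mathbf a}\in\mathcal F$ for $\mathbf a\in K^t$.

**Lemma 4:** (i) If $\mathbf a\ne0$, then $\dim_F\operatorname{rad}\Omega_{\mathbf a}\le2t-1$.

(ii) Let $U\subseteq V$ be a $T$-stable $F$-subspace of dimension at most $2t$. Every $T$-invariant $F$-form on $U$ is the restriction of some $\Omega_{\mathbf a}$ with $\mathbf a\in K^t$.

**Proof:** Let $I=\{\pm1,\pm3,\dots,\pm(2t-1)\}$, and let $w_1,\dots,w_v$ be $F$-independent with $v\le2t$. Lemma 2, applied to $\tau=\sigma^2$ and the elements $\sigma^{1-2t}(w_l)$, shows that
$$\big(\sigma^u(w_l)\big)_{u\in I,\ 1\le l\le v}\ \text{ has rank }v.\tag{3}$$

(i) The polar form of $\Omega_{\mathbf a}$ is $\mathrm{Tr}_d^{nr}(xL_{\mathbf a}(y))$, where
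$$L_{\mathbf a}(y)=\sum_{j=1}^t\big(a_j\sigma^{2j-1}(y)+\sigma^{1-2j}(a_jy)\big).$$
So the radical is $\ker L_{\mathbf a}$. If it contained $2t$ independent elements, the rows of the corresponding square matrix (3) would be dependent.

(ii) We first show that $\mathbf a\mapsto\Omega_{\mathbf a}|_U$ maps $V^t$ onto the space of all $F$-forms on $U$. Since forms are functions on $U$, any linear functional on this space can be written as $\Omega\mapsto\sum_{x\in U}\kappa_x\Omega(x)$ with $\kappa_x\in\mathbb F_q$. Suppose that it vanishes on the image. Then
$$\sum_x\kappa_x\,x\,\sigma^u(x)=0$$
for every positive $u\in I$. Applying $\sigma^{-u}$ gives the same equation for $-u$.

Write $x=\sum_lx_lw_l$ in an $F$-basis of $U$, and put $y_l=\sum_x\kappa_xx_l^q\,x$. The equations become $\sum_ly_l\sigma^u(w_l)=0$ for all $u\in I$, so every $y_l$ is zero by (3). For each $A$ as above it follows that
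$$\sum_x\kappa_xA(x,x)=\sum_lA(y_l,w_l)=0.$$
Thus the functional is zero, and the map is onto.

Finally, if $\Omega_{\mathbf a}|_U$ is $T$-invariant, then $r^{-1}\sum_{l=0}^{r-1}T^l\mathbf a\in K^t$ gives the same restriction. ∎

We say that a function $\phi:\mathcal F\to\mathbb C$ has *order at most $v$* if it is a sum of functions, each depending only on the restriction of $\Omega$ to some $T$-stable $F$-subspace of dimension at most $v$. These bounds add when functions are multiplied. Let $\mathbb E$ denote the average over $\mathcal F$.

**Corollary 1:** If $\phi$ has order at most $2t$, then
$$\sum_{\mathbf a\in K^t\setminus\{0\}}\phi(\Omega_{\mathbf a})=p^{nt}\,\mathbb E\phi-\phi(0).$$

**Proof:** We may assume that $\phi$ depends only on $\Omega|_U$, with $U$ as in Lemma 4. The restriction maps from $K^t$ and from $\mathcal F$ to the invariant $F$-forms on $U$ are both linear and onto. Hence they induce the same uniform distribution. ∎

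We next decompose $V$. By the normal basis theorem, $V$ is free of rank $M$ over $R=F[X]/(X^r-1)$, with $X$ acting as $T$. Let $*$ be the involution of $R$ given by $X\mapsto X^{-1}$ and $\xi\mapsto\xi^q$ on $F$.

Consider the orbits of the $r$-th roots of unity under $\zeta\mapsto\zeta^{-q}$ and $\zeta\mapsto\zeta^{|F|}$. Let $\mathcal O$ be the set of these orbits, with $\{1\}$ omitted when $s$ is odd. For $O\in\mathcal O$ put
$$\pi_O=\prod_{\zeta\in O}(X-\zeta),\qquad R_O=F[X]/(\pi_O),\qquad V_O=\ker\pi_O(T).$$
Since $p\nmid r$, we have $V_O\cong R_O^M$ and
$$V=\bigoplus_{O\in\mathcal O}V_O\ \ (s\text{ even}),\qquad V=K\oplus\bigoplus_{O\in\mathcal O}V_O\ \ (s\text{ odd}).\tag{4}$$

Because $(-q)^2$ is a power of $|F|$, the ring $R_O$ is either a field or a product of two fields exchanged by $*$. Put $\eta_O=-1$ in the first case and $\eta_O=1$ in the second.

The involution is nontrivial on $R_O$: it is nontrivial on $F$ for even $s$, and $\zeta\ne\zeta^{-1}$ on $O$ for odd $s$. Its fixed ring is therefore a field $R_O^+$ of order $q^{\ell_O}$, where $\ell_O=|O|$ for even $s$ and $\ell_O=|O|/2$ for odd $s$. Put $b_O=\eta_Oq^{\ell_O}$.

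For even $s$, the orbit $O$ is one cycle of $\zeta\mapsto\zeta^{-q}$. It remains one cycle under the square of this map exactly when $|O|$ is odd, so $b_O=(-q)^{\ell_O}$. For either parity we obtain
$$\eta_Ob_O^M=c^{\ell_O}.\tag{5}$$

The next lemma uses the standard description of forms preserved by a semisimple operator (see Milnor [13]). We include a proof that covers $p=2$.

**Lemma 5:** The space $\mathcal F$ consists of all orthogonal sums of $T$-invariant $F$-forms on the summands of (4). For $\Omega\in\mathcal F$ and $O\in\mathcal O$, there is an integer $i_O$ with $0\le i_O\le M$ such that
$$\dim_F\operatorname{rad}(\Omega|_{V_O})=|O|\,i_O,\qquad G(\Omega|_{V_O})=b_O^{M+i_O}.\tag{6}$$
In particular, $\Omega|_{V_O}$ has rank $2\ell_O(M-i_O)$ and type $\eta_O^{M+i_O}$. The proportion of forms with $i_O=i$ is $P_i^M(b_O;c^{-\ell_O})$.

**Proof:** The polar form of $\Omega\in\mathcal F$ satisfies $B(\xi x,y)=B(x,\xi^*y)$ for $\xi\in F$ and for $\xi=X$, hence for all $\xi\in R$. The projections in (4) are given by $*$-fixed idempotents, so the summands are mutually orthogonal. This proves the first statement.

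For $x,y\in V_O$, define $H(x,y)\in R_O$ by
$$\mathrm{Tr}_{R_O/\mathbb F_q}(\xi H(x,y))=B(\xi x,y)\quad\text{for all }\xi\in R_O.$$
Then $H$ is $R_O$-linear in $x$ and $H(y,x)=H(x,y)^*$.

The form $\Omega'(x)=\mathrm{Tr}_{R_O^+/\mathbb F_q}H(x,x)$ also has polar form $B$, so $\Omega-\Omega'$ is additive on $V_O$. Take $\xi=X$ for odd $s$, and take $\xi\in F\setminus\{1\}$ with $\xi^{q+1}=1$ for even $s$. Both forms are invariant under $\xi$, so their difference vanishes on $(\xi-1)V_O=V_O$.

Conversely, every Hermitian $H$ gives an invariant $F$-form in this way: take $A=\mathrm{Tr}_{R_O/F}(\omega H)$ with $\omega+\omega^*=1$. Thus invariant $F$-forms on $V_O$ correspond bijectively to Hermitian forms on $R_O^M$.

If $\eta_O=-1$, then $H$ is a Hermitian matrix over $\mathbb F_{q^{2\ell_O}}$, and we let $i_O$ be its corank. After diagonalization, each nonzero entry contributes a factor $-q^{\ell_O}$ to $G$ and each zero entry contributes $q^{2\ell_O}$.

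If $\eta_O=1$, write $x=(x',x'')$ according to $R_O\cong R_O^+\times R_O^+$. Then $H(x,x)=x'^{\mathrm T}Dx''$ for an arbitrary $M\times M$ matrix $D$ over $R_O^+$, and we let $i_O$ be its corank. Summing first over $x'$ gives $G=q^{\ell_O(M+i_O)}$.

In both cases the radical has $q^{2\ell_Oi_O}$ elements, and (6) follows. The proportions come from Lemma 1 and (5). ∎

For vectors $\mathbf i=(i_O)$ and $\mathbf j=(j_O)$ indexed by $\mathcal O$, write
$$\|\mathbf i\|=\sum_O\ell_Oi_O,\qquad{\mathbf i\brack\mathbf j}=\prod_O{i_O\brack j_O}_{b_O},\qquad P_{\mathbf i}(z)=\prod_OP^M_{i_O}(b_O;z^{\ell_O}),$$
and put $\mathbf M=(M,\dots,M)$. Note that $z^{\|\mathbf i\|}$ divides $P_{\mathbf i}(z)$. By (2) and Lemma 5,
$$\sum_{\mathbf i}{\mathbf i\brack\mathbf j}P_{\mathbf i}(z)={\mathbf M\brack\mathbf j}z^{\|\mathbf j\|},\qquad\mathbb E{\mathbf i(\Omega)\brack\mathbf j}={\mathbf M\brack\mathbf j}c^{-\|\mathbf j\|}.\tag{7}$$

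**Lemma 6:** The function $\Omega\mapsto{\mathbf i(\Omega)\brack\mathbf j}$ has order at most $\sum_O|O|\,j_O$.

**Proof:** By (6), $b_O^{i_O}=b_O^{-M}\sum_{x\in V_O}\psi(\Omega(x))$. Each $x\in V_O$ lies in the $T$-stable space $R_Ox$, whose dimension is at most $|O|$. So $b_O^{i_O}$ has order at most $|O|$. Since ${i\brack j}_b$ is a polynomial of degree $j$ in $b^i$, the claim follows. ∎

We can now find the joint distribution.

**Proposition 1:** Let $s$ be even. The number of nonzero $\mathbf a\in K^t$ with $\mathbf i(\Omega_{\mathbf a})=\mathbf i$ is
$$N(\mathbf i)=[z^{2t-1}]\,\Gamma(z)P_{\mathbf i}(z).$$

**Proof:** Let $N'(\mathbf i)$ be the number in question. By Lemma 4(i) and (6), it vanishes for $\|\mathbf i\|>2t-1$, and so does $N(\mathbf i)$.

Let $\|\mathbf j\|\le2t-1$. Since $p^n=c^2$, Corollary 1, Lemma 6 and (7) give
$$\sum_{\mathbf i}{\mathbf i\brack\mathbf j}N'(\mathbf i)=\big(c^{2t-\|\mathbf j\|}-1\big){\mathbf M\brack\mathbf j}=\sum_{\mathbf i}{\mathbf i\brack\mathbf j}N(\mathbf i).$$
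We have ${\mathbf j\brack\mathbf j}=1$, and ${\mathbf i\brack\mathbf j}=0$ unless $i_O\ge j_O$ for all $O$. The system is therefore unitriangular, and $N'=N$. ∎

For odd $s$ the summand $K$ must also be recorded. Define $i=i(\Omega)\in\{0,\dots,m\}$ by requiring that $\Omega|_K$ have rank $s-2i$ or $s-1-2i$. Put $\varepsilon(\Omega)=0$ in the first case, and let $\varepsilon(\Omega)$ be the type of $\Omega|_K$ in the second.

**Proposition 2:** Let $s$ be odd. The number $N_\varepsilon(i,\mathbf i)$ of nonzero $\mathbf a\in K^t$ for which $\Omega_{\mathbf a}$ has invariants $\varepsilon,i,\mathbf i$ is given by
$$N_0(i,\mathbf i)=q^{-2i}\,[z^{t-1}]\,\frac{c-1}{1-cz}\,P_i^m(q^2;q^2z)P_{\mathbf i}(z),$$
$$N_{\pm1}(i,\mathbf i)=\frac{q^{2(m-i)}\pm q^{m-i}}2\,[z^{t-1}]\,z\Gamma(z)P_i^m(q^2;z)P_{\mathbf i}(z).$$

**Proof:** The radical has dimension at least $2i+2\|\mathbf i\|$. By Lemma 4(i), the counts vanish for $i+\|\mathbf i\|>t-1$, as do the stated expressions.

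Consider the functions
$$\Phi_1=\tfrac12\big(G(\Omega|_K)+G(\lambda\Omega|_K)\big),\qquad\Phi_2=\sum_{x,y\in K}\psi(B(x,y))=q^s\,|\operatorname{rad}(\Omega|_K)|.$$
As $T$ fixes $K$, they have orders at most $1$ and $2$. By (1), $\Phi_1=\varepsilon q^{m+1+i}$. If $\varepsilon\ne0$, then $\Phi_2=\Phi_1^2$. If $\varepsilon=0$, then $\Phi_2$ equals $q^{s+2i}$ for odd $p$ and $q^{s+1+2i}$ for $p=2$.

Put
$$\phi_1=\varepsilon q^{i-m},\qquad\phi_2=\varepsilon^2q^{2(i-m)},\qquad\phi_3=(1-\varepsilon^2)q^{2i}.$$
For $v\ge0$, the functions $\phi_1q^{2iv}$, $\phi_2q^{2iv}$ and $\phi_3q^{2iv}$ are constant multiples of
$$\Phi_1^{2v+1},\qquad\Phi_1^{2v+2},\qquad\Phi_2^{v+1}-\Phi_1^{2v+2},$$
respectively. Each therefore has order at most $2v+2$.

Let $J=j+\|\mathbf j\|\le t-1$. By Lemma 6, $\phi_l{i\brack j}_{q^2}{\mathbf i\brack\mathbf j}$ has order at most $2J+2\le2t$. By Lemma 5, its average is a product of averages over the summands of (4), and these are given by Lemma 1(iii), (2) and (7). At the zero form we have $\phi_1=\phi_2=1$ and $\phi_3=0$. Corollary 1 now yields
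$$\sum_{\mathbf a\ne0}\phi_l{i\brack j}_{q^2}{\mathbf i\brack\mathbf j}={m\brack j}_{q^2}{\mathbf M\brack\mathbf j}\times\begin{cases}c^{t-1-J}-1,&l=1,2,\\(c-1)c^{t-1-J}q^{2j},&l=3.\end{cases}$$
These are three unitriangular systems, for the unknowns
$$q^{i-m}(N_1-N_{-1}),\qquad q^{2(i-m)}(N_1+N_{-1}),\qquad q^{2i}N_0.$$
By (2) and (7), the stated expressions satisfy them. ∎

When $s$ is odd and $r=1$, the set $\mathcal O$ is empty. We then have $P_{\mathbf i}=1$ and write $N_\varepsilon(i)$.

**Remark 1:** Let $s$ be odd, $t=2$ and $r_\pm=\gcd(r,q\pm1)$. By Proposition 2, as $\mathbf a$ ranges over $K^2\setminus\{0\}$, the rank $sr-1$ occurs $q^{s-1}(p^n-1)$ times and the rank $sr-2$ occurs
$$(p^n-1)\left(\frac{q^{s-1}-1}{q^2-1}+\frac{r_--1}2\cdot\frac{q^s-1}{q-1}+\frac{r_+-1}2\cdot\frac{q^s+1}{q+1}\right)$$
times. All other forms have rank $sr$. For $r=1$ and odd $p$, this is Proposition 4(ii) of [18].

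The cyclic codes involve the twisted forms
$$\Omega_{\mathbf a,\theta}(y)=\mathrm{Tr}_d^nf_{\mathbf a}(\theta y^{p^k+1}),\qquad y\in K,\ \theta\in K^*.$$
Up to a substitution $y\mapsto\xi y$, such a form depends only on the coset of $\theta$ modulo the subgroup $(K^*)^g$ of $g$-th powers. For even $s$ we abbreviate $P_i(z)=P_i^m(-q;z)$.

**Corollary 2:** Let $s$ be even. Each $\Omega_{\mathbf a,\theta}$ has rank $2(m-i)$ and type $(-1)^{m-i}$ for some $i$. Let $\theta_1,\dots,\theta_v$ lie in distinct cosets of $(K^*)^{q+1}$. Then the number of nonzero $\mathbf a\in K^t$ for which $\Omega_{\mathbf a,\theta_l}$ has rank $2(m-i_l)$ for every $l$ is
$$[z^{2t-1}]\,\Gamma(z)P_{i_1}(z)\cdots P_{i_v}(z).$$

**Proof:** The twisted forms depend only on $k$ modulo $n$. Since $\gcd(k/d,s)=1$, we may add a multiple of $n$ to $k$ and assume that $\gcd(k/d,q+1)=1$. Then $r=q+1$ is admissible.

For this $r$, every orbit is a singleton $\{\zeta\}$, and $V_{\{\zeta\}}=x_\zeta K$ with $x_\zeta^{p^n-1}=\zeta$. The element $\theta_\zeta=x_\zeta^{p^k+1}$ is fixed by $T$, so it lies in $K$. Since $r\equiv1\pmod p$, we have $\Omega_{\mathbf a}(x_\zeta y)=\Omega_{\mathbf a,\theta_\zeta}(y)$ for $y\in K$.

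As $k/d$ is odd,
$$\frac{p^k+1}{q+1}\equiv\frac kd\pmod{q+1}.\tag{8}$$
Hence $\theta_\zeta^{(p^n-1)/(q+1)}=\zeta^{k/d}$, and the $\theta_\zeta$ represent all $q+1$ cosets. Apply Lemma 5 and Proposition 1, and sum over the unwanted indices using $\sum_iP_i(z)=1$. ∎

**Remark 2:** The resulting bound $i_1+\dots+i_v\le2t-1$ is the one underlying linearized Reed–Solomon codes [12]. Corollary 2 is a Hermitian counterpart of the distribution formulas for maximum sum-rank distance codes [2]. For $v=1$ it agrees with Theorem 3 of [15].

## 4 Weight distributions of the codes

We begin with the exponential sum $S(\mathbf a)=\sum_{x\in K}\zeta_p^{\mathrm{Tr}_1^nf_{\mathbf a}(x)}$.

**Theorem 1:** The word of $\mathcal D_t$ given by $\mathbf a$ has weight $(p-1)(p^n-S(\mathbf a))/p$. Over $\mathbf a\in K^t\setminus\{0\}$, the sum $S(\mathbf a)$ is distributed as follows.

(i) Let $s$ be even. Each tuple $(\nu_0,\dots,\nu_m)$ of nonnegative integers with sum $q+1$ contributes the value
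$$\frac1{q+1}\sum_{i=0}^m\nu_i(-q)^{m+i}\qquad\text{with frequency}\qquad\frac{(q+1)!}{\nu_0!\cdots\nu_m!}\,[z^{2t-1}]\,\Gamma(z)\prod_{i=0}^mP_i(z)^{\nu_i}.$$
Frequencies of equal values are added.

(ii) Let $s$ be odd. The value $\pm q^{m+1+i}$ occurs $N_{\pm1}(i)$ times, and the value $0$ occurs $\sum_iN_0(i)$ times.

**Proof:** Since $u_j\equiv1\pmod{q-1}$, we have $f_{\mathbf a}(\xi x)=\xi f_{\mathbf a}(x)$ for $\xi\in\mathbb F_q$. Thus $S(\xi\mathbf a)=S(\mathbf a)$ for $\xi\in\mathbb F_p^*$, and the weight formula follows from orthogonality of characters.

Let $\theta$ range over representatives of $K^*/(K^*)^g$ and let $y$ range over $K$. Then $\theta y^{p^k+1}$ takes each value in $K$ exactly $g$ times, so
$$S(\mathbf a)=\frac1g\sum_\theta G(\Omega_{\mathbf a,\theta}).$$
Part (i) now follows from Corollary 2 with $v=q+1$.

For odd $s$, the representatives can be taken to be $1,\lambda$ if $p$ is odd and $1$ if $p=2$. Since $\Omega_{\mathbf a,\lambda}=\lambda\Omega_{\mathbf a,1}$, part (ii) follows from (1) and Proposition 2. ∎

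**Corollary 3:** Let $s$ be even and $Q=(-q)^m$. Over the nonzero pairs $(a_1,a_2)\in K^2$, the sum
$$\sum_{x\in K}\zeta_p^{\mathrm{Tr}_1^n(a_1x+a_2x^{p^{2k}-p^k+1})}$$
has the following distribution. The first column lists the nonzero indices $i_l$ of Corollary 2.

| Indices | Value | Frequency divided by $p^n-1$ |
|---|---|---|
| none | $Q$ | $\dfrac{q(q-1)(Q^2+Q+1)}{3(q^2-q+1)}$ |
| $1$ | $0$ | $1+\dfrac{Q^2}{q^2}+\dfrac{(q-2)(Q^2-1)}{2(q-1)}$ |
| $1,1$ | $-Q$ | $\dfrac{Q(Q-1)}{q+1}$ |
| $1,1,1$ | $-2Q$ | $\dfrac{q(q-1)(Q-1)^2}{6(q+1)^2}$ |
| $2$ | $qQ$ | $\dfrac{Q(Q+q)}{q^3(q+1)}$ |
| $2,1$ | $(q-1)Q$ | $\dfrac{(Q-1)(Q+q)}{(q+1)(q^2-1)}$ |
| $3$ | $-q(q-1)Q$ | $\dfrac{(Q+q)(Q-q^2)}{q^3(q^2-1)(q^3+1)}$ |

**Proof:** Put $b=-q$, so that $c=-Q$ and $p^n=Q^2$. The coefficient of $z^l$ in $\log\big(\Gamma P_0^{q+1}/(c-1)\big)$ is
$$\frac1l\Big(1+(-Q)^l-(q+1)\frac{Q^l-1}{b^l-1}\Big),$$
which vanishes for $l=1$. Therefore
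$$\frac{\Gamma P_0^{q+1}}{c-1}=1+\Big(1+\frac{(q-2)(Q^2-1)}{2(q-1)}\Big)z^2+\frac{q(q-1)(1-Q^3)}{3(q^2-q+1)}z^3+\cdots.$$
Moreover,
$$\frac{P_i}{P_0}={m\brack i}_b\,z^i\prod_{l=1}^i(1-Qb^{-l}z)^{-1}.$$
Substituting these into Theorem 1(i) with $t=2$ gives the table. A row containing an index larger than $m$ has frequency zero. ∎

**Remark 3:** If $\gcd(u_2,p^n-1)=1$, the table gives the cross-correlation distribution of an $m$-sequence and its $u_2$-decimation. One subtracts $1$ from each value and subtracts $2$ from the last entry of the second row. For example, the ternary decimation $7$ with $n=8$ has the seven correlation values
$$80,\ -1,\ -82,\ -163,\ 242,\ 161,\ -487,$$
with frequencies $1898,\ 2368,\ 1620,\ 400,\ 63,\ 210,\ 1$.

For the other two codes, let $\mathcal W$ be the sum of $Y^{\mathrm{wt}}$ over the words given by all pairs $(\epsilon,\mathbf a)$. The parametrization is linear, so the weight enumerator of the code is $\mathcal W$ divided by its constant term.

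**Theorem 2:** Let $e$ divide $g$. The polynomial $\mathcal W$ of $\mathcal C_{t,e}$ is as follows.

(i) If $s$ is even and $h=\gcd(e,k/d)$, then
$$\mathcal W=W_n(0,1)^e+[z^{2t-1}]\,\Gamma(z)\Big(\sum_{i=0}^mP_i(z)\,W_n\big(s-2i,(-1)^{m-i}\big)^h\Big)^{e/h}.$$

(ii) If $s$ is odd, then
$$\mathcal W=W_n(0,1)^e+\sum_{i=0}^m\Big(N_0(i)Z_i+\sum_{\varepsilon=\pm1}N_\varepsilon(i)\,W_n(s-1-2i,\varepsilon)^e\Big),$$
where
$$Z_i=\begin{cases}\frac12\big(W_n(s-2i,1)+W_n(s-2i,-1)\big),&e=1,\\[1mm] W_n(s-2i,1)\,W_n(s-2i,-1),&e=2.\end{cases}$$

**Proof:** The element $\beta^{p^n-1}$ lies in $K$ and has order $e$, so $\beta$ has degree $e$ over $K$. The group $\langle\beta\rangle$ is the disjoint union of the sets $\beta^lK^*$ with $0\le l<e$.

Put $\theta=\beta^{p^k+1}\in K$ and $\epsilon_l=\mathrm{Tr}_n^{ne}(\epsilon\beta^l)$. The coordinate of the codeword at $\beta^ly$ is
$$\mathrm{Tr}_1^n(\epsilon_ly)+\mathrm{Tr}_1^d\,\Omega_{\mathbf a,\theta^l}(y).$$
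The map $\epsilon\mapsto(\epsilon_0,\dots,\epsilon_{e-1})$ is a bijection onto $K^e$. Hence
$$\mathcal W=\sum_{\mathbf a\in K^t}\ \prod_{l=0}^{e-1}W_{\Omega_{\mathbf a,\theta^l}},$$
and the term $\mathbf a=0$ equals $W_n(0,1)^e$.

(i) By (8), $\theta^{(p^n-1)/(q+1)}=(\beta^{p^n-1})^{k/d}$, which has order $e/h$. So the elements $\theta^l$ meet $e/h$ cosets of $(K^*)^{q+1}$, each $h$ times. Apply Lemma 3 and Corollary 2 with $v=e/h$.

(ii) Write $\Omega=\Omega_{\mathbf a,1}$. For $e=1$, the substitution $\mathbf a\mapsto\lambda\mathbf a$ allows us to replace $W_\Omega$ by $\frac12(W_\Omega+W_{\lambda\Omega})$ in the sum.

For $e=2$, the prime $p$ is odd. If $d$ is even, then $\theta=(\beta^2)^{(p^k+1)/2}$ is a nonsquare in $K$, so $\Omega_{\mathbf a,\theta}$ is equivalent to $\lambda\Omega$. If $d$ is odd, then $\Omega_{\mathbf a,\theta}$ is equivalent to $\Omega$ or $\lambda\Omega$, and $W_\Omega=W_{\lambda\Omega}$. Either way the product equals $W_\Omega W_{\lambda\Omega}$.

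For both values of $e$, Lemma 3 and Proposition 2 give the formula. ∎

The main theorem of [18] is the case $t=2$, $e=1$, $p$ odd of Theorem 2(ii). It is also the case $t=2$, $r=1$, with $p$ and $s$ odd, of our last result.

**Theorem 3:** Let $r$ be admissible and write $W=W_{nr}$. If $s$ is even, the polynomial $\mathcal W$ of $\mathcal E_{t,r}$ is
$$W(0,1)+\sum_{\mathbf i}N(\mathbf i)\,W\big(sr-2\|\mathbf i\|,\ (-1)^{mr-\|\mathbf i\|}\big).$$
If $s$ is odd, it is
$$W(0,1)+\sum_{i,\mathbf i}\ \sum_{\varepsilon=\pm1}\Big(\tfrac12N_0(i,\mathbf i)\,W(\rho,\varepsilon)+N_\varepsilon(i,\mathbf i)\,W(\rho-1,\varepsilon\eta)\Big),$$
where $\rho=sr-2i-2\|\mathbf i\|$ and $\eta=\prod_O\eta_O^{s+i_O}$.

**Proof:** We have $\mathcal W=\sum_{\mathbf a\in K^t}W_{\Omega_{\mathbf a}}$, and the substitution $\mathbf a\mapsto\lambda\mathbf a$ turns this into
$$\mathcal W=\sum_{\mathbf a\in K^t}\tfrac12\big(W_{\Omega_{\mathbf a}}+W_{\lambda\Omega_{\mathbf a}}\big).$$
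By Lemma 5, the decomposition (4) is orthogonal, and the restriction to each $V_O$ has even rank $2\ell_O(M-i_O)$ and type $\eta_O^{M+i_O}$. So the ranks of the summands add, and their types multiply when the total rank is even. The formulas follow from Lemma 3 and Propositions 1 and 2. ∎
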